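\documentclass[11pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{One-Dependent Colorings of Regular Trees\\ at the Local Lemma Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016, Holroyd and Liggett constructed a stationary $1$-dependent proper $4$-coloring of the integers. They left open how many colors are needed on the $\Delta$-regular tree. Shearer's form of the Lov\'asz Local Lemma gives the lower bound $\Delta^\Delta/(\Delta-1)^{\Delta-1}=(e+o(1))\Delta$, whereas their construction uses exponentially many colors.

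We prove that the lower bound is asymptotically tight: $(e+o(1))\Delta$ colors suffice. The coloring is invariant under all permutations of the colors and all automorphisms fixing a given end. The proof adapts the quasi-independent sampling and fixing strategy that Delcourt, Lesgourgues, and Postle developed for fractional clique decompositions.
\end{abstract}

\section{Introduction}

A \emph{$q$-coloring} of a graph $G$ is a random map $\sigma:V(G)\to[q]$ that almost surely gives adjacent vertices different colors. It is \emph{$r$-dependent} if its restrictions to any two vertex sets at distance more than $r$ are independent. A deterministic coloring is trivially $1$-dependent, so one asks that the law be invariant under a transitive group of automorphisms.

Even on $\mathbb Z$, such colorings are hard to find. None is a finite-range function of independent variables, and in 2008 Schramm showed that there is no stationary $1$-dependent $3$-coloring (see~\cite{HSW}). Holroyd and Liggett~\cite{HL16} then discovered a stationary $1$-dependent $4$-coloring of $\mathbb Z$. Further colorings of the line were found in~\cite{HL15,HHL}, and recently by Flin, Li, and Suomela~\cite{FLS} in work on distributed quantum algorithms.

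Let $T_\Delta$ be the infinite $\Delta$-regular tree. Let $q(\Delta)$ be the least number of colors in a $1$-dependent coloring of $T_\Delta$ that is invariant under some transitive group of automorphisms. Each color class is a $1$-dependent random independent set. The largest density of such a set is known from the work of Shearer~\cite{Sh} and of Scott and Sokal~\cite{SS} on the Local Lemma, and this gives the following bound.

\begin{thm}[Holroyd and Liggett~\cite{HL16} 2016]\label{thm:lower}
If $T_\Delta$ has a $1$-dependent $q$-coloring in which all vertices have the same color distribution, then
$q\ge \Delta^\Delta/(\Delta-1)^{\Delta-1}>e(\Delta-1)$.
\end{thm}

The bound is attained for $\Delta=2$. For larger $\Delta$, Holroyd and Liggett noted that the minimum number of colors is unknown. Their upper bound comes from a product of colorings of lines and is exponential in $\Delta$, and we know of no published subexponential bound. Liggett and Tang~\cite{LT} studied when lower bounds of this kind are attained, and found color-symmetric $1$-dependent colorings of a ray with two pendant vertices. Other work gains symmetry by allowing a longer range. Holroyd~\cite{Hol} did this for $\mathbb Z^n$, and Tim\'ar~\cite{Tim} gave a $2$-dependent automorphism-invariant coloring of $T_\Delta$ with $3^{\Delta(\Delta+1)/2}$ colors.

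Our main result shows that Theorem~\ref{thm:lower} is asymptotically sharp.

\begin{thm}\label{thm:main}
For every $\varepsilon\in(0,1]$ and all sufficiently large $\Delta$, the tree $T_\Delta$ has a $1$-dependent $q$-coloring with $q=\lceil(e+\varepsilon)(\Delta-1)\rceil$. Its law is invariant under all permutations of the colors and all automorphisms that fix a given end.
\end{thm}

The stabilizer of an end acts transitively, so the two theorems together give the following.

\begin{cor}\label{cor:main}
$q(\Delta)=(e+o(1))\Delta$ as $\Delta\to\infty$.
\end{cor}

Thus the vertices of $T_\Delta$ can be partitioned, $1$-dependently, into independent sets that all have asymptotically the largest density possible for one such set. We do not determine $q(\Delta)$ exactly. We also leave open whether the constant $e$ can be reached with invariance under all automorphisms, or on graphs with cycles.

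\subsection{On the Lower Bound and the Difficulties of Reaching It}

The following heuristic explains the constant. Direct $T_\Delta$ towards an end, so that each vertex has $d=\Delta-1$ children, and reveal the colors from below. Suppose that each child of $v$ takes a color $a$ with conditional probability at most $1/d$. Then $a$ is unused by the children with probability at least about $1/e$. The color of $v$ must be uniform whatever happened below its children, so $v$ must take an unused color with probability up to $e/q$. This is again at most $1/d$ when $q\ge ed$.

Two things go wrong when all colors are treated together. First, the resulting probabilities at $v$ need not sum to $1$. If the children use unusually many colors, then renormalizing pushes some probabilities above $e/q$, and the induction breaks. Second, the rule at $v$ is nonlinear in the conditional distributions of the children. Independence across a grandchild then fails slightly, and we need it to hold exactly.

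\subsection{On the Ideas Behind Our Proof}

We take two ideas from the work of Delcourt, Lesgourgues, and Postle~\cite{DLP} on fractional clique decompositions of dense hypergraphs, which builds on that of Montgomery~\cite{Mon}. One is \emph{quasi-independence}: inclusion--exclusion can remove a forbidden configuration while keeping all smaller marginals exact. For us, this means using only signed modifications that vanish when the color of an affected child is summed out. The other is to prove a \emph{fixing lemma} first, so that an approximate solution suffices afterwards.

\emph{How can an error be fixed with so few spare colors?} Each vertex holds a hidden list of boundedly many legal colors. When a parent wants a child's color, the child moves to the next entry of its list, and nothing below it changes. Only when the two lists coincide does the child need a new one. We count the repair sequences backwards from their outcome, in the spirit of Moser and Tardos~\cite{MT}. One repair step has total weight about $(d+(e-1)d)/q$, so the repairs converge when $q/d>e$.

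For the approximate solution, we must restore the probability lost to a child without overloading any color. We give it to the colors that this child was unlikely to take. A telescoping identity shows that no probability then exceeds $e/q$. The resulting formula is polynomial in the data of the children. We make it quasi-independent by deleting the terms in which a child occurs twice, as in Wick ordering.

\subsection{Organization of the Paper}

Section~\ref{sec:sources} reduces Theorem~\ref{thm:main} to a statement about one vertex and its children (Theorem~\ref{thm:step}). Section~\ref{sec:fix} proves the Fixing Lemma (Lemma~\ref{lem:fix}). Section~\ref{sec:sample} constructs the approximate solution (Lemma~\ref{lem:sample}) and completes the proof.

\section{Sources and a Concatenation Lemma}\label{sec:sources}

Fix $\varepsilon\in(0,1]$ and put
\[
\theta:=(1+\varepsilon/e)^{1/3},\qquad d:=\Delta-1,\qquad k:=\theta^2d,\qquad q:=\lceil (e+\varepsilon)d\rceil=\lceil e\theta k\rceil .
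\]
Fix an integer $M\ge5$ with $M^2\le\theta^{M-3}$ and $1+M^{-2}\le\theta^2$. Throughout, $d$ is sufficiently large in terms of all constants, and asymptotic notation refers to $d\to\infty$.

A \emph{list} is a sequence $x=(x_0,\dots,x_{M-1})$ of distinct colors, with positions read modulo $M$. We also write $x$ for its set of entries, and $x\sim A$ when two lists have the same entries. A \emph{tape} is a nonempty finite sequence of lists in which consecutive lists are disjoint. A list is a tape of length one.

A real function $\mu$ on tapes is \emph{consistent} if its value on a list does not depend on the order of the entries, and $\sum_x\mu(\mathbf x,x)=\mu(\mathbf x)$ for every tape $\mathbf x$. Put $\mu[b]:=\sum_{x:x_0=b}\mu(x)$ and $\mass(\mu):=\sum_b\mu[b]$.

\begin{definition}
A \emph{$\rho$-source} for $U\subseteq[q]$ is a consistent function $\mu$ of mass $1$ such that:
\begin{enumerate}[label=(S\arabic*),nosep]
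\item $\mu(\mathbf x)=0$ unless the last list of $\mathbf x$ is contained in $U$.
\item On lists, $\mu$ is a probability distribution. Given all the other entries, each entry takes each value with probability at most $1/k$. Also $\mu[b]\ge 1/(\rho q)$ for $b\in U$.
\item $|\mu(\mathbf x)|\le(\rho q^{-M})^\ell$ for every tape $\mathbf x$ of length $\ell$.
\end{enumerate}
\end{definition}

A source may be negative on longer tapes. Let $\mu^*$ be obtained by choosing the first list uniformly, and each later list uniformly among those disjoint from its predecessor. This is a $2$-source for $[q]$.

A \emph{state} is a pair $(\mathbf x,j)$ of a tape and a position. Its \emph{color} is entry $j$ of the last list. For a finitely supported function $f$ on states, let $f(\mu,b)$ be the sum of $f(\mathbf x,j)\mu(\mathbf x)$ over the states of color $b$. Our form of quasi-independence is the following.

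\begin{definition}
The function $f$ is \emph{neutral} if there is a constant $c$ with $\sum_bf(\mu,b)=c\cdot\mass(\mu)$ for all consistent $\mu$. A \emph{rule} is a finite linear combination of maps
\[
(\mu_u,\sigma_u)_{u\in[d]}\longmapsto\prod_{u\in[d]}f_u(\mu_u,\sigma_u)\qquad\text{with every $f_u$ neutral.}
\]
\end{definition}

\begin{thm}\label{thm:step}
There is a constant $\rho\ge2$ such that, for large $d$, each tape $\mathbf A$ can be assigned a series of rules $\Lambda_{\mathbf A}$ with the following properties. Let $\mu_u$ be a $\rho$-source for $U_u$ for each $u\in[d]$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\sigma_u\in U_u$ for all $u$, then every $\Lambda_{\mathbf A}$ converges, and $\mathbf A\mapsto\Lambda_{\mathbf A}/\prod_u\mu_u[\sigma_u]$ is a $\rho$-source for $[q]\setminus\{\sigma_1,\dots,\sigma_d\}$.
\item $\sum_{\sigma\in[q]^d}\Lambda_{\mathbf A}=\mu^*(\mathbf A)$.
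\item The family $(\Lambda_{\mathbf A})$ is symmetric under permutations of $[d]$ and of the colors.
\end{enumerate}
\end{thm}

If $\sigma_u\notin U_u$ for some $u$, then every rule vanishes by (S1), so the sum in (ii) makes sense.

\begin{lem}[Concatenation]\label{lem:concat}
Theorem~\ref{thm:step} implies Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
Consider a finite complete $d$-ary tree. Write $D_v$ for the set of strict descendants of $v$, and $T^v:=D_v\cup\{v\}$. For $\tau\in[q]^{D_v}$, define $Q_{v,\tau}:=\mu^*$ if $v$ is a leaf, and otherwise
\[
Q_{v,\tau}(\mathbf A):=\Lambda_{\mathbf A}\big((Q_{u,\tau},\tau_u)_{u\text{ a child of }v}\big).
\]
Here and below, $\tau$ is restricted to the appropriate set. Define $P_v$ on $[q]^{T^v}$ by $P_v(\tau):=Q_{v,\tau}[\tau_v]$.

Rules are linear in each $\mu_u$. So by (i) and induction, $Q_{v,\tau}=0$ if $\tau$ is improper on $D_v$. Otherwise, $Q_{v,\tau}$ is a positive multiple of a $\rho$-source for the colors not used by the children of $v$. In both cases
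\begin{equation}\label{eq:mass}
\sum_{\tau_v}P_v(\tau)=\mass(Q_{v,\tau})=\prod_{u\text{ a child of }v}P_u(\tau).
\end{equation}
Hence $P_v$ is a probability distribution on proper colorings of $T^v$.

Let $w\in D_v$. We claim that for each tape $\mathbf A$, the sum $\sum_{\tau_w}Q_{v,\tau}(\mathbf A)$ equals $\mass(Q_{w,\tau})$ times a function of the colors outside $T^w$. This property is preserved by linear combinations and limits, so it suffices to check it for each rule. If $w$ is a child of $v$, it is neutrality. If $w\in D_u$ for a child $u$, then the rule is a linear combination of values $Q_{u,\tau}(\mathbf x)$, with coefficients that do not depend on the colors in $D_u$. The claim then follows by induction.

Together with \eqref{eq:mass}, this shows that for every $w\in T^v$, the components of $T^v-w$ are colored independently under $P_v$. Every disconnected vertex set of a tree is separated by a vertex outside it. So by induction on its size, the components of any vertex set are colored independently. That is, $P_v$ is $1$-dependent.

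By (ii) and linearity, summing out the leaves gives the distribution for the tree of height one less. By \eqref{eq:mass}, the marginal on $T^w$ is $P_w$. Now direct $T_\Delta$ towards the given end. The finite complete $d$-ary subtrees carry consistent distributions, and every finite set lies in one of them. Kolmogorov's extension theorem gives a $1$-dependent coloring of $T_\Delta$, and (iii) gives its invariance.
\end{proof}

\section{Missing One Color and a Fixing Lemma}\label{sec:fix}

We call the elements of $[d]$ \emph{children}. A \emph{configuration} gives each child a state. A \emph{vector} is a finitely supported function on configurations, and it is \emph{neutral} if it is a linear combination of tensor products of neutral functions. In this section, fix $\rho$-sources $\mu_u$ for $U_u$ and colors $\sigma_u\in U_u$. Define a linear functional on vectors by
\[
\ev{f_1\otimes\dots\otimes f_d}:=\prod_uf_u(\mu_u,\sigma_u)/\mu_u[\sigma_u].
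\]
We regard a function $\phi$ of $d$ lists as a vector, by putting each child at position $0$ of a tape of length one. Then $\ev\phi=\E\phi(x^1,\dots,x^d)$, where the $x^u$ are independent and $x^u$ has the law $\nu_u$ of $\mu_u$ conditioned on $x_0=\sigma_u$.

\subsection{Missing One Color}

We define two linear operators by their action on a configuration.
\begin{itemize}[nosep]
\item For a set $B$ of at most $M$ colors, $E_B$ makes each child decrease its position until its color is outside $B$. A child whose last list has entry set $B$ does not move.
\item For a list $A$, call a child \emph{stuck} if its last list $x$ satisfies $x\sim A$. The operator $F_A$ \emph{renews} each stuck child: it replaces its state $(\mathbf x,j)$ by the sum of all states $((\mathbf x,x'),0)$. The new color is outside $A$.
\end{itemize}
Both act on each child separately and preserve $\sum_bf(\mu,b)$ for consistent $\mu$. So both preserve neutrality, with the same constants.

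Let $X$ and $B$ be disjoint sets of \emph{banned} and \emph{held} colors, with $|X|\le M$ and $|B|<M$. Put $q':=q-|X|-|B|$. For $a\notin X\cup B$, define the formal series
\[
C_{B,a}:=\frac1{q'}E_{B+a}\sum_{j\ge0}R^j,\qquad\text{where}\quad R:=\frac1{q'}\sum_{b\notin X\cup B}(I-E_{B+b}).
\]
We call $R$ a \emph{retry} and $E_{B+a}/q'$ a \emph{take}. For a list $A=(a_0,\dots,a_{M-1})$ disjoint from $X$, the \emph{attempt} $C^X_A$ applies $C_{\emptyset,a_0}$, then $C_{\{a_0\},a_1}$, and so on up to $a_{M-1}$. Finally, put
\[
S^X_A:=F_AC_A^X\sum_{j\ge0}J^j,\qquad\text{where}\quad J:=\sum_{A'}(I-F_{A'})C^X_{A'}.
\]
These series telescope, so formally
\begin{equation}\label{eq:sum}
\sum_aC_{B,a}=I,\qquad\sum_AC^X_A=I,\qquad\sum_AS_A^X=I.
\end{equation}

While $B$ is held, no child has a color in $B$. After $C_A^X$, only stuck children have a color in $A$. On a single configuration, a retry therefore produces two terms for each non-banned color $b$ carried by a child, and nothing else. These are a \emph{stay}, which changes nothing and has coefficient $1/q'$, and a \emph{push} $E_{B+b}$, which has coefficient $-1/q'$.

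A \emph{schedule} is a sequence of retries and takes that forms a term, or an initial segment of a term, of a product of attempts. It also designates some children as \emph{free}. Each free child is given a tape and starts at position $0$ of its first list. It passes to position $0$ of its next list at prescribed times between attempts. The other children are \emph{pinned}.

A \emph{run} of a schedule chooses an initial list $x^u$ for each pinned child, which starts at position $0$, and a stay or push for each retry. Each pinned child $u$ must end with color $\sigma_u$. The \emph{weight} of the run is $\prod_{u\text{ pinned}}\mu_u(x^u)/\mu_u[\sigma_u]$ times the absolute values of the coefficients of its steps.

A push or take $E_{B+a}$ \emph{hits} the children that have color $a$ just before it. A pinned child is \emph{touched} if it is ever hit. It is \emph{lost} if it is hit at least $M-2$ times, or if some hit does not decrease its position by exactly one. Put $\gamma:=\theta^{-1/2}$.

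\begin{lem}\label{lem:count}
Consider a schedule with $i$ retries and $i'$ takes. For a run, let $t$ and $w$ be the numbers of touched and lost children. Then
\[
\sum_{\text{runs}}\text{weight}\cdot\theta^tM^w\le\gamma^i(3/q)^{i'}.
\]
\end{lem}

\begin{proof}
Rotate the list of each pinned child so that the child ends at position $0$. Since $\mu_u$ is invariant under reordering, summing over $x^u$ amounts to drawing a list $z^u$ from $\nu_u$ and summing over the starting position.

We prove a stronger statement by induction on the length of the schedule. Each pinned child $u$ now has a \emph{depth} $l_u\in\{0,\dots,M-3\}$. The list $z^u$ is conditioned on given entries $z^u_0,\dots,z^u_{l_u}$, and the child must end at position $l_u$. Suppose it is hit $j$ times. Its \emph{bonus} is $\theta^{l_u+j}$ if each hit moves it by one position and $l_u+j\le M-3$, and is $\theta M$ otherwise. We show that the total of weight times bonuses is at most $\gamma^i(3/q)^{i'}\prod_u\theta^{l_u}$. The lemma is the case where all depths are $0$, and the empty schedule is clear.

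A child whose bonus is known to be $\theta M$ can be \emph{released}: we fix its list and starting position, drop its end condition, and treat it as free. Including the bonus, this costs a factor $\theta M^2\le\theta^{M-2}$.

Suppose the last step is $E_{B+a}$ and hits a pinned child $u$ of depth $l$. There are two cases.
\begin{itemize}[nosep]
\item $z^u_{l+1}=a$. Then we condition on this entry and pin $u$ at depth $l+1$ for the earlier steps. If $l+1=M-2$, we release it instead. Either way its factor $\theta^l$ becomes at most $\theta^{l+1}$.
\item The child skipped a held color or could not move. Then $z^u_{l+1},z^u_{l+2}\in B+a$. By (S2), this has probability at most $(M/k)^2$. We release the child.
\end{itemize}
So hitting $u$ multiplies the inductive bound by at most
\[
\omega_u(a):=\theta\,\PP[z^u_{l+1}=a]+\theta M^4/k^2.
\]
For large $d$, we have $\omega_u(a)\le\theta^2/k=1/d$ and $\sum_a\omega_u(a)\le\theta^2$.

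If the last step is a take, we sum over the set of pinned children that it hits. This gives a factor at most $(1+1/d)^d/q'\le3/q$.

If it is a retry, let $f$ be the number of free children. Given the earlier part of the run, there are at most $d$ stays, and at most $f$ pushes that hit no pinned child. Since $e^y-1\le(e-1)y$ on $[0,1]$, the other pushes contribute at most
\[
\sum_a\Big(\prod_{u\text{ pinned}}(1+\omega_u(a))-1\Big)\le(e-1)\sum_a\sum_u\omega_u(a)\le(e-1)\theta^2(d-f).
\]
So the retry gives a factor at most $(d+f+(e-1)\theta^2(d-f))/q'\le e\theta^2d/(q-2M)\le\gamma$.
\end{proof}

Put $K:=(3/(1-\gamma))^M$. After summing over the numbers of retries, each attempt with a given list contributes a factor at most $Kq^{-M}$ in Lemma~\ref{lem:count}.

\subsection{Almost Samplers and Fixing}

A \emph{profile} is a family of independent random lists $x^1,\dots,x^d$ whose entries $x^u_0$ are deterministic. A list in a profile is \emph{regular} if its law is invariant under reordering positions $1,\dots,M-1$, and each of these entries, given all the others, takes each value with probability at most $1/k$. For example, $\nu_u$ is regular. A profile has \emph{type $(t,w)$} if at most $t$ of its lists are not regular, and at most $w$ fail to satisfy $\max_a\PP[x^u_1=a]\le1/k$.

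\begin{definition}
Let $\eta>0$ and $C\ge1$. An \emph{$(\eta,C)$-almost sampler} is a family of functions $\phi_A$ of $d$ lists, indexed by lists $A$, such that the following hold with $\psi:=1-\sum_A\phi_A$.
\begin{enumerate}[label=(A\arabic*),nosep]
\item Each $\phi_A$ is a neutral vector and depends only on the entry set of $A$. It vanishes if some $u$ has $x^u_0\in A$ and $x^u\not\sim A$. The family is symmetric under permutations of children and of colors.
\item $\E|\phi_A|\le C\theta^tM^wq^{-M}$ for every profile of type $(t,w)$.
\item $|\E\psi|\le\eta\,\theta^tM^w$ for every profile of type $(t,w)$.
\end{enumerate}
\end{definition}

Given an almost sampler, put
\begin{equation}\label{eq:g}
g_A:=F_A\phi_A+S_A^\emptyset\Big(\psi+\sum_{A'}(I-F_{A'})\phi_{A'}\Big).
\end{equation}
Formally, $\sum_Ag_A=1$. For a tape $\mathbf A=(A^1,\dots,A^\ell)$, let $g_{\mathbf A}$ be the average of
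$S^{A^{\ell-1}}_{A^\ell}\cdots S^{A^1}_{A^2}\,g_A$ over the reorderings $A$ of $A^1$. Grouping terms by the number of factors $R$ and $J$ makes $g_{\mathbf A}$ a series of neutral vectors. Hence
\[
\Lambda_{\mathbf A}:=\ev{g_{\mathbf A}}\prod_u\mu_u[\sigma_u]
\]
is a series of rules.

\begin{lem}[Fixing]\label{lem:fix}
Fix $\eta,C,\rho$ and let $d$ be large. Then the series $\mu'(\mathbf A):=\ev{g_{\mathbf A}}$ converge absolutely. The function $\mu'$ is consistent, has mass $1$, and satisfies (S1) for $U:=[q]\setminus\{\sigma_1,\dots,\sigma_d\}$. For every tape $\mathbf A$ of length $\ell$ and every list $A\subseteq U$,
\[
|\mu'(\mathbf A)|\le3C(2Kq^{-M})^\ell\qquad\text{and}\qquad|\mu'(A)-\ev{\phi_A}|\le2K\eta\,q^{-M}.
\]
Moreover, parts (ii) and (iii) of Theorem~\ref{thm:step} hold.
\end{lem}

\begin{proof}
Call two runs of a schedule \emph{equivalent} if they choose the same stays and pushes, give the lost children the same lists, and give every other child the same sequence of colors. A pinned child that is not lost visits only positions $0,-1,\dots,-j$ with $j\le M-3$. Its other entries, including $x_1$, have no effect on the run. So within an equivalence class, the normalized weights make the initial lists a profile of type $(t+f,w+f)$, where $f$ is the number of free children. We can therefore apply (A2) and (A3) class by class, and then sum with Lemma~\ref{lem:count}. With no free children, (A3) gives
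\begin{equation}\label{eq:small}
|\ev{C_A^\emptyset\psi}|\le K\eta\,q^{-M}.
\end{equation}

Now expand $g_{\mathbf A}$ fully. Each term starts either from $\psi$ or from some $\phi_{A'}$, and we count the latter as an attempt with list $A'$. An attempt with list $A'$ is followed by $F_{A'}$ or by $I-F_{A'}$, and the second operator vanishes unless some child is stuck. So each attempt has one of three outcomes:
\begin{enumerate}[label=(\alph*),nosep]
\item it is accepted, its list is prescribed by $\mathbf A$, and some set of children is renewed;
\item it is rejected, and a nonempty set of children is renewed;
\item it is rejected and nothing changes, in which case we name one stuck child as a witness.
\end{enumerate}
A \emph{plan} records the sequence of outcomes, the renewed sets and the witnesses. Declare the $f$ children named in a plan to be free. Fix their tapes and the lists of all $n$ attempts. By (A2), we have $\E|\psi|\le2C\theta^tM^w$ on profiles of type $(t,w)$. So by Lemma~\ref{lem:count}, the corresponding terms have total absolute value at most
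\begin{equation}\label{eq:plan}
C'\,(Kq^{-M})^n\prod_{u\text{ free}}\theta M\,\frac{|\mu_u(\text{tape of }u)|}{\mu_u[\sigma_u]},
\end{equation}
where $C'=2C$ for a start from $\psi$, and $C'=C$ otherwise.

We sum \eqref{eq:plan} in the following order. First choose the list of each attempt of type (b), in at most $q^M$ ways. Next choose the tapes. If $u$ is renewed $r$ times, then its first $r$ lists are reorderings of lists already chosen, and its last list contains $\sigma_u$. This leaves at most $(M!)^rMq^{M-1}$ tapes. By (S2) and (S3), the factor of $u$ sums to at most $D(M!\rho q^{-M})^r$, where $D:=\theta M^2\rho^2$. Finally, the list of each attempt of type (c) is one of the $M!$ reorderings of the current list of its witness.

Charge a factor $D$ each time a child is named, and put $\zeta:=DM!\rho q^{-M}=o(1/d)$. After summing over the named children, an attempt of type (a), (b) or (c) contributes at most
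\[
Kq^{-M}(1+\zeta)^d,\qquad K\big((1+\zeta)^d-1\big)=o(1),\qquad Kq^{-M}dDM!=o(1),
\]
respectively. Each of the $\ell$ accepted attempts is preceded by an arbitrary number of rejected ones. So the total is at most $3C((1+o(1))Kq^{-M})^\ell$. This proves absolute convergence and the first bound.

For $\ell=1$, the same count shows that plans naming some child contribute $o(q^{-M})$. If $A\subseteq U$, then no child is stuck in a configuration with colors $\sigma$. So the plans naming no child contribute exactly $\ev{\phi_A}+\ev{C_A^\emptyset\psi}$. The second bound now follows from \eqref{eq:small}.

The count also applies to terms cut off after any step. Hence the remainders in the telescoping sums \eqref{eq:sum} tend to zero under $\ev\cdot$. So $\mu'$ is consistent and has mass $\ev1=1$. After an accepted attempt no child has a color in its list, which gives (S1).

Part (iii) holds by construction. For (ii), note that after summing over $\sigma$, every $E_B$ and $F_A$ acts as the identity. So all terms containing $R$ or $J$ vanish, and each list after the first is uniform among those disjoint from its predecessor. The weight of the first list is a constant by neutrality, and it is uniform by symmetry of the colors.
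\end{proof}

\section{A Sampling Lemma and the Proof of the Main Result}\label{sec:sample}

\subsection{Restoring the Lost Probability}

Fix a profile in which all lists are regular. Write $\sigma_u:=x^u_0$, and let $\E_u$ denote expectation over $x=x^u$. For a color $c$ and $s\in[0,1]$, put
\[
n(c):=|\{u:\sigma_u=c\}|,\qquad m(c):=\sum_u\PP[x_1^u=c]\le1,\qquad W_s(c):=(1-s)^{n(c)}e^{sm(c)}.
\]
Note that $\sum_cn(c)=\sum_cm(c)=d$. The weights $W_1(c)/q$ are those suggested by the heuristic in the introduction. We correct them gradually as $s$ increases.

Fix an integer $L\ge4M$, and put $h:=1/L$ and $\kappa:=k/q\le1/(e\theta)$. Let $\chi_i(x,c):=1/k-\one[x_i=c]$ for $2\le i<M$, and let $\chi_M:=1/k$. Starting from $r_h:=1$, define for $s\in\{h,2h,\dots,1-h\}$
\begin{align}
y_s(c)&:=\kappa W_s(c)r_s(c),\qquad G_s(x,c):=\sum_{i=2}^M\chi_i(x,c)\prod_{j=2}^{i-1}y_s(x_j),\notag\\
\Psi_s(c)&:=\sum_u\E_u\Big[\Big(\frac{y_s(x_0)}{1-s}-y_s(x_1)\Big)G_s(x,c)\Big],\qquad r_{s+h}(c):=r_s(c)\big(1+h\Psi_s(c)\big).\label{eq:flow}
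\end{align}
Finally, put $p(c):=W_1(c)r_1(c)/q$.

\begin{lem}\label{lem:flow}
We have $p(c)=0$ if $n(c)>0$, and $e^{-4M}/q\le p(c)\le e/q$ otherwise. Moreover, $\sum_cp(c)=1+O(h)$, with an implied constant that depends only on $\theta$ and $M$.
\end{lem}

\begin{proof}
We show by induction that $e^{-4Ms}\le e^{sm(c)}r_s(c)\le e^s$ for all $c$. This holds at $s=h$. Assume it at some $s<1$. Then all values $y_s(c)$ lie in $[0,1/\theta]$. So does $y_s(\sigma_u)/(1-s)$, because $n(\sigma_u)\ge1$. Hence $|\Psi_s|\le2Md/k\le2M$ and $1+h\Psi_s\ge e^{-4Mh}$, which gives the lower bound at $s+h$.

For the upper bound it suffices to show that $m(c)+\Psi_s(c)\le1$. Fix $u$ and $c$, and put
\[
\Gamma_i:=\E_u\Big[\Big(\frac1k-\one[x_{i+1}=c]\Big)\prod_{j=1}^iy_s(x_j)\Big]\qquad(0\le i\le M-2).
\]
Regularity gives $\Gamma_i\ge0$. By invariance under reordering,
\[
\PP[x^u_1=c]=\frac1k-\Gamma_0,\qquad0\le\E_uG_s\le\sum_{i=0}^{M-3}\Gamma_i+\frac{\theta^{2-M}}k,\qquad\E_u[y_s(x_1)G_s]\ge\sum_{i=1}^{M-2}\Gamma_i.
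\]
These sums telescope, so $u$ contributes at most $(1+\theta^{2-M})/k$ to $m(c)+\Psi_s(c)$. This is at most $1/d$ by the choice of $M$. The bounds on $p$ follow.

It remains to estimate $Z_s:=q^{-1}\sum_cW_s(c)r_s(c)$. A second telescoping sum gives
\[
\sum_cy_s(c)G_s(x,c)=1+(Z_s-1)\sum_{i=2}^M\prod_{j=2}^{i-1}y_s(x_j).
\]
Writing $W'_s$ for the derivative in $s$, we also have
\[
\kappa\sum_cW_s'(c)r_s(c)=-\sum_u\E_u\Big[\frac{y_s(x_0)}{1-s}-y_s(x_1)\Big].
\]
Therefore
\begin{equation}\label{eq:cancel}
\kappa\sum_cW'_s(c)r_s(c)+\sum_cy_s(c)\Psi_s(c)=O(d\,|Z_s-1|).
\end{equation}
The function $s\mapsto W'_s(c)$ has supremum norm and total variation $O(m(c)+n(c))$ on $[0,1]$. Let $V_s$ be its total variation on $[s,s+h]$, summed over $c$. Then $\sum_sV_s=O(d)$. Now
\[
k(Z_{s+h}-Z_s)=\kappa\sum_c\big(W_{s+h}(c)-W_s(c)\big)r_{s+h}(c)+h\sum_cy_s(c)\Psi_s(c),
\]
and this differs from $h$ times the left side of \eqref{eq:cancel} by $O(hV_s+h^2d)$. Hence
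\[
|Z_{s+h}-1|\le(1+O(h))|Z_s-1|+O(hV_s/d+h^2).
\]
Since $Z_h=1+O(h)$, iterating gives $Z_1=1+O(h)$.
\end{proof}

\subsection{A Sampling Lemma}

\begin{lem}[Sampling]\label{lem:sample}
For every $\eta>0$ there are $L$ and $C$ such that, for large $d$, there is an $(\eta,C)$-almost sampler with the following property. For every profile of regular lists, $|\sum_cp(c)-1|\le\eta$, and
\begin{equation}\label{eq:product}
\E\phi_A=\prod_{c\in A}p(c)+o(q^{-M})\qquad\text{uniformly in the profile and in $A$.}
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flow}, we may fix $L$ so that $|(\sum_cp(c))^M-1|\le\eta/2$ for every profile of regular lists. Implied constants may now depend on $L$.

We first expand the recursion \eqref{eq:flow}. A \emph{diagram} is a rooted forest whose levels alternate between \emph{color nodes} and \emph{branch nodes}. It has $M$ roots, all color nodes. A branch node $z$ has an index $i_z\in\{2,\dots,M\}$ and $i_z-1$ ordered color nodes directly below it. Each color node $\alpha$ has a time $s_\alpha$. The roots have time $1$, and the nodes directly below $z$ share a time $s_z\in[h,1-h]$.

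A \emph{labeling} gives the roots the entries of $A$, each other color node a color, and each branch node $z$ a child $u_z$. Write $c_\alpha$ for the color at $\alpha$. Let $c_z$ be the color directly above $z$, and let $a_z,b_{z,2},\dots,b_{z,i_z-1}$ be the colors directly below it. Put
\[
\beta_z(x):=\chi_{i_z}(x,c_z)\prod_{j=2}^{i_z-1}\one[x_j=b_{z,j}].
\]
Substitute $y_s(x_j)=\kappa\sum_b\one[x_j=b]W_s(b)r_s(b)$ in \eqref{eq:flow} repeatedly. For a profile of regular lists, this yields
\begin{equation}\label{eq:expand}
q^M\prod_{c\in A}p(c)=\sum_{\mathcal D}\lambda_{\mathcal D}\sum_{\text{labelings}}\ \prod_\alpha W_{s_\alpha}(c_\alpha)\prod_z\E_{u_z}\Big[\Big(\frac{\one[x_0=a_z]}{1-s_z}-\one[x_1=a_z]\Big)\beta_z(x)\Big].
\end{equation}
Here $\mathcal D$ runs over a finite family of diagrams that depends only on $L$ and $M$. The coefficients $\lambda_{\mathcal D}=O(1)$ do not depend on $A$ or the profile, and the expansion is symmetric in the roots.

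We now define $\phi_A$. Put
\[
\xi_a(x):=\big(\one[x_0=a]-\one[x_1=a]\big)\one[x_0,x_1\notin A].
\]
Let $e_A(x)$ be the number of positions of $x$ that $E_A$ sends to position $0$. Thus $e_A(x)=1$ if $x\sim A$. Otherwise, $e_A(x)=0$ if $x_0\in A$, and $e_A(x)=\min\{j\ge1:x_j\notin A\}$ if $x_0\notin A$. Call a labeling \emph{injective} if its colors are distinct and its children are distinct. For such a labeling, let $Y:=e_A-\sum_\alpha s_\alpha\xi_{c_\alpha}$, where the sum is over non-root color nodes. Define
\begin{equation}\label{eq:phi}
\phi_A:=q^{-M}\sum_{\mathcal D}\lambda_{\mathcal D}\sum_{\text{injective labelings}}\ \prod_z(\xi_{a_z}\beta_z)(x^{u_z})\prod_{u\text{ not a label}}Y(x^u).
\end{equation}
The functions $\xi_a$ and $\xi_{a_z}\beta_z$ change sign when $x_0$ and $x_1$ are swapped. The function $e_A$ averages to $1$ over the rotations of any list. So all of them are neutral. They all vanish if $x_0\in A$ and $x\not\sim A$, so (A1) holds.

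\begin{claim}\label{cl:size}
For profiles of type $(t,w)$, we have $\E|\phi_A|=O\big((1+t)^{O(1)}M^wq^{-M}\big)$.
\end{claim}

\begin{proof}
We always have $|Y|\le M$, and $|Y|\le1$ unless $x_1$ is a label. Hence the product of the terms $\E|Y(x^u)|$ is $O(M^w)$. For a branch node $z$ with given $c_z$, summing $\E|\xi_{a_z}\beta_z|$ over $u_z$ and the colors directly below $z$ gives at most $2\sum_u\E_u|\chi_{i_z}(x,c_z)|\le2(2+t)$. Now sum over the labels from the leaves to the roots.
\end{proof}

This proves (A2) for a suitable $C$.

\begin{claim}\label{cl:regular}
Equation \eqref{eq:product} holds for profiles of regular lists.
\end{claim}

\begin{proof}
If some $\sigma_u\in A$, then $\prod_{c\in A}p(c)=0$. Also $\phi_A$ vanishes unless $x^u\sim A$, so the proof of Claim~\ref{cl:size} gains a factor $O(d^{-2})$. We may therefore assume that $A$ contains no $\sigma_u$.

For a labeling, put
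\[
\Omega:=\prod_z\frac1d\Big(\one[\sigma_{u_z}=a_z]+\frac1d\Big)d^{2-i_z}\qquad\text{and}\qquad H:=\prod_\alpha(1-h/2)^{n(c_\alpha)}.
\]
If $u$ is not a label, then
\begin{equation}\label{eq:Y}
\E_uY=\begin{cases}1-s_\alpha+O(1/d)&\text{if }\sigma_u=c_\alpha,\\
1+\sum_\alpha s_\alpha\PP[x^u_1=c_\alpha]+O(d^{-2})&\text{if $\sigma_u$ is not a label,}\end{cases}
\end{equation}
where the sum now includes the roots. In the first case, the same estimate holds for $\E_u|Y|$. By regularity, the term of a labeling is thus $O(\Omega H)$, both in \eqref{eq:expand} and in $q^M\E\phi_A$.

Up to a bounded factor, $\Omega$ is a probability distribution on labelings. Under it, the children $u_z$ and colors $b_{z,j}$ are independent and uniform. Each $a_z$ is either $\sigma_{u_z}$ or an independent uniform color. For every color $b$,
\begin{equation}\label{eq:heavy}
\frac1d\,n(b)(1-h/2)^{n(b)}=O(1/d).
\end{equation}
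Call a labeling \emph{generic} if it is injective and no $\sigma_{u_z}$ occurs as a color label, except possibly as $a_z$. A uniform label takes any given value with probability $O(1/d)$. The remaining coincidences have the form $\sigma_{u_z}=c_\alpha$ with $c_\alpha$ independent of $u_z$, and are bounded by \eqref{eq:heavy}. So $\Omega H$ sums to $O(1/d)$ over the non-generic labelings.

For a generic labeling, \eqref{eq:Y} gives
\[
\prod_{u\text{ not a label}}\E_uY=\prod_\alpha W_{s_\alpha}(c_\alpha)\prod_{z:\,\sigma_{u_z}=a_z}\frac1{1-s_z}+O(1/d).
\]
Indeed, the relative error is $O((1+\sum_\alpha n(c_\alpha))/d)$, and the product decays exponentially in $\sum_\alpha n(c_\alpha)$. The factors $1/(1-s_z)$ are exactly those in \eqref{eq:expand}. Dropping $\one[x_0,x_1\notin A]$ from the branch factors changes the term by $O(\Omega/d)$. So the two terms of a generic labeling differ by $O(\Omega/d)$, and the claim follows.
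\end{proof}

\begin{claim}\label{cl:few}
For each fixed $T$, every profile with at most $T$ irregular lists has $|\E\psi|\le\eta/2+o(1)$.
\end{claim}

\begin{proof}
If all lists are regular, this follows from Claim~\ref{cl:regular} and the choice of $L$, since $M$-tuples with a repeated color contribute $O(1/d)$ to $(\sum_cp(c))^M$.

In general, condition on the irregular lists. Call their entries and their children \emph{special}. Form a second profile by replacing each irregular list by a uniform list with the same entry $x_0$. By Claim~\ref{cl:size}, the lists $A$ with a special entry contribute $O(1/d)$ to $\E\psi$ in both profiles. For any other $A$, we compare the two values of $q^M\E\phi_A$ term by term.

In a labeling with no special label, each special child contributes the factor $1$ in the first profile and $1+O(1/d)$ in the second. These labelings give a total difference of $O(1/d)$.

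In any other labeling, choose a special label with none above it. In both profiles, the factors $Y$ contribute $O(H)$. We sum from the leaves to the roots as in Claim~\ref{cl:size}, gaining a factor $O(1/d)$ at the chosen label.
\begin{itemize}[nosep]
\item If it is a child $u_z$, then there are at most $T$ choices for it. Since $c_z$ is not special, $\E_{u_z}|\chi_{i_z}(x,c_z)|=O(1/d)$.
\item If it is a color, then it lies directly below a branch node with a regular list and has $O(1)$ possible values. We use regularity if it is matched to an entry $x_j$ with $j\ge1$, and \eqref{eq:heavy} if it is matched to $x_0$.
\end{itemize}
So these labelings also contribute $O(1/d)$.
\end{proof}

By Claim~\ref{cl:size}, there is a constant $T$ such that (A3) holds whenever $t>T$. For $t\le T$, it follows from Claim~\ref{cl:few}.
\end{proof}

\subsection{Proof of the Main Result}

By Lemma~\ref{lem:concat}, the following completes the proof of Theorem~\ref{thm:main}.

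\begin{proof}[Proof of Theorem~\ref{thm:step}]
The constant $K$ depends only on $\theta$ and $M$. Choose $\eta>0$ so small that $\delta:=3K\eta e^{4M^2}$ satisfies
\[
\delta\le\frac12\qquad\text{and}\qquad\frac{1+\delta}{(1-\delta)(1-2\eta)}\le\theta.
\]
Take $C$ and the almost sampler from Lemma~\ref{lem:sample}, and put $\rho:=\max\{6CK,\,2^Me^{4M^2}\}$. Let $d$ be large, and define $\Lambda_{\mathbf A}$ as in Section~\ref{sec:fix}.

Lemma~\ref{lem:fix} gives (ii), (iii) and convergence. It also shows that $\mu'$ is consistent, has mass $1$, and satisfies (S1) and (S3). Only (S2) remains.

Let $p$ be the function of Lemma~\ref{lem:flow} for the profile $(\nu_u)$. For a list $A\subseteq U$, we have $\prod_{c\in A}p(c)\ge e^{-4M^2}q^{-M}$. By Lemma~\ref{lem:fix} and \eqref{eq:product},
\[
(1-\delta)\prod_{c\in A}p(c)\le\mu'(A)\le(1+\delta)\prod_{c\in A}p(c).
\]
So $\mu'$ is a probability distribution on lists. Given all the other entries, an entry takes any one value with probability at most
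\[
\frac{1+\delta}{1-\delta}\cdot\frac{e/q}{1-\eta-Me/q}\le\frac{\theta e}q\le\frac1k.
\]
Finally, $|U|-M\ge q/2$. So for $b\in U$,
\[
\mu'[b]\ge\tfrac12e^{-4M^2}q^{-M}(q/2)^{M-1}\ge\frac1{\rho q}.
\]
Hence $\mu'$ is a $\rho$-source for $U$.
\end{proof}

\end{document}
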